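\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbf P}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ovk}{{\overline k}}
\newcommand{\ovX}{{\overline X}}
\newcommand{\tO}{{\widetilde\Omega}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fD}{{\mathfrak D}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

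\begin{document}

\title{Splitting fields and the rationality of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene proved that a geometrically rational surface with a rational point, split by a cyclic extension, is rational if its Picard module has trivial $H^1$ over all finite separable extensions. We determine, over every field, exactly which Galois extensions can replace the cyclic ones. The answer depends only on the Galois group. It includes all groups with a normal Sylow $2$-subgroup, and the symmetric groups $\fS_n$ for $n\geq 8$. A stably rational or retract rational surface split by such an extension is rational. The groups with a normal Sylow $2$-subgroup form the largest class, closed under subgroups, for which the cohomological criterion holds, and also the largest for which retract rationality implies rationality.
\end{abstract}

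\maketitle

\section{Introduction}

Let $k$ be a field and $\ovk$ a separable closure. By a \emph{$k$-surface} we mean a smooth, projective, geometrically rational surface $X$ over $k$. The surface $\ovX=X\times_k\ovk$ is then $\ovk$-rational \cite{Coombes}. We start from the standard obstructions to rationality.

\begin{theo}\label{known}
For a $k$-surface $X$, consider the following conditions.
\begin{enumerate}
\item[(i)] $X$ is $k$-rational.
\item[(ii)] $X$ is stably $k$-rational.
\item[(iii)] $X$ is retract $k$-rational: the identity of some dense open subset of $X$ factors through an open subset of a projective space.
\item[(iv)] $X(k)\neq\emptyset$, and $H^1(k',\Pic\ovX)=0$ for every finite separable extension $k'/k$.
\item[(v)] For every finite separable extension $k'/k$, the group $H^1(k',\Pic\ovX)$ is zero and the map $\Br(k')\to\Br(X_{k'})$ is injective.
\end{enumerate}
Condition {\rm(i)} implies {\rm(ii)} and {\rm(iii)}, each of these implies {\rm(iv)}, and {\rm(iv)} implies {\rm(v)}.
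\end{theo}

\begin{proof}
Only the implications towards (iv) need comment. Under (ii) or (iii) there is a rational map $\PP^N_k\dashrightarrow X$, so $X(k)\neq\emptyset$ by the Lang--Nishimura lemma. For the vanishing of $H^1$ under (ii), see \cite[Thm.~1.1]{CT}. Assume (iii). If $V$ is a smooth, geometrically integral variety with $\ovk[V]^*=\ovk^*$, and $\Br_1(V)$ is the kernel of $\Br(V)\to\Br(\overline V)$, the sequence
\begin{equation}\label{HS}
0\to\Pic V\to(\Pic\overline V)^{\Gal(\ovk/k)}\to\Br(k)\to\Br_1(V)\to H^1(k,\Pic\overline V)
\end{equation}
is exact, and its last map is onto if $V(k)\neq\emptyset$. The retraction extends to a morphism $V\to X$, where $V\subset\PP^N_k$ has complement of codimension at least $2$. By \eqref{HS}, all classes in $\Br_1(V)$ are constant. So every class in $\Br_1(X)$ is constant on a dense open subset, hence constant, and $H^1(k,\Pic\ovX)=0$. The same argument applies over $k'$.
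\end{proof}

We say that $X$ is \emph{split} by a Galois extension $K/k$ if $\Gal(\ovk/K)$ acts trivially on $\Pic\ovX$. Colliot-Th\'el\`ene \cite[Thm.~4.1]{CT} proved that (iv) implies (i) when $X$ is split by a cyclic extension. To describe all the extensions with this property we need a definition.

\begin{defi}
Let $G$ be a finite group. A \emph{double $G$-set} is an equivariant map $\tO\to\Omega$ of finite $G$-sets all of whose fibres have two elements. It is \emph{even} if $G$ acts on $\tO$ by even permutations. For a subgroup $H\subset G$, let $\Omega(H)$ be the set of points of $\Omega$ whose two preimages are exchanged by some element of $H$. Let $S$ be a Sylow $2$-subgroup of $G$. We say that $G$ has \emph{property $(*)$} if, for every even double $G$-set,
$$|\Omega(S)|\leq3\quad\Longrightarrow\quad|\Omega(G)|\leq3 .$$
\end{defi}

For a given group this can be decided by a finite computation (Remark \ref{finite}).

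\begin{theo}\label{main}
Let $K/k$ be a finite Galois extension of arbitrary fields, with group $G$.
\begin{enumerate}
\item[(a)] If $G$ has property $(*)$, then conditions {\rm(i)} to {\rm(v)} are equivalent for every $k$-surface split by $K$.
\item[(b)] If $G$ does not have property $(*)$, then some $k$-surface split by $K$ satisfies {\rm(iv)} and is not $k$-rational.
\end{enumerate}
\end{theo}

Every group with a normal Sylow $2$-subgroup has property $(*)$. This covers abelian groups, nilpotent groups and groups of odd order. The symmetric group $\fS_n$ has property $(*)$ if and only if $n\leq2$ or $n\geq8$ (Proposition \ref{symmetric}). So $(*)$ does not pass to subgroups. If the criterion is required over all intermediate fields, the answer is simpler.

\begin{theo}\label{hereditary}
Let $K/k$ be a finite Galois extension with group $G$. Consider the following statements.
\begin{enumerate}
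\item[(a)] $G$ has a normal Sylow $2$-subgroup.
\item[(b)] For every field $k'$ with $k\subset k'\subset K$, every $k'$-surface which is split by $K$ and satisfies {\rm(v)} is $k'$-rational.
\item[(c)] For every field $k'$ with $k\subset k'\subset K$, every retract $k'$-rational $k'$-surface split by $K$ is $k'$-rational.
\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent, and they imply {\rm(c)}. If the characteristic of $k$ is congruent to $-1$ modulo $4|G|$, all three are equivalent.
\end{theo}

By Dirichlet's theorem, every finite group $G$ is a Galois group in such a characteristic. Both theorems are proved in \S\ref{conclusion}. Applied to the finite Galois extensions of a given field, Theorem \ref{hereditary} gives the following.

\begin{cor}\label{fields}
For a field $k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gal(\ovk/k)$ has a normal Sylow pro-$2$-subgroup.
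\item[(b)] Conditions {\rm(i)} to {\rm(v)} are equivalent for all surfaces over all finite separable extensions of $k$.
\end{enumerate}
Over such a field, every stably rational surface is rational.
\end{cor}

Hypothesis (a) holds if $\Gal(\ovk/k)$ is pronilpotent. By ramification theory it also holds for a henselian valued field whose residue field is separably closed of characteristic $0$ or $2$. Examples are $\C((t_1))\cdots((t_r))$, $\overline{\F}_2((t))$ and the maximal unramified extension of $\Q_2$. Over the last two fields, and over any quasi-finite field, the groups $\Br(k')$ are zero. There the vanishing of the groups $H^1(k',\Pic\ovX)$ alone implies that $X$ is rational. In particular, the rational point assumed in \cite[Thm.~1.3\,(i)]{CT} is not needed for this implication.

Here is what was known beyond the cyclic case. Over a field of characteristic different from $2$, every extension with group $\fS_3$ splits a stably rational surface which is not rational \cite{BCSS}. The Galois actions on minimal del Pezzo surfaces for which all the groups $H^1$ vanish were listed by Kunyavski\u{\i}, Skorobogatov and Tsfasman \cite{KST} in degree $4$, and by Tschinkel and Yang \cite{TY}, with a computer, in degrees $3$, $2$ and $1$. Tschinkel and Zhang \cite{TZ} proved that (iv) implies (ii) for quartic del Pezzo surfaces in characteristic zero. For conic bundles, Yang \cite{Yang} reduced the vanishing condition to Sylow $2$-subgroups, analysed it for cyclic groups, bounded the number of orbits of singular fibres, and gave infinite families of actions satisfying it. Prokhorov \cite{Pro} solved the analogous classification problem for finite groups of automorphisms of complex surfaces.

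In \S\ref{conics} we treat conic bundles with any number of singular fibres and any Galois group. Del Pezzo surfaces are the subject of \S\ref{delpezzo}, and property $(*)$ that of \S\ref{groups}. In \S\ref{dihedral} we construct the retract rational surfaces needed for Theorem \ref{hereditary}. The computation of \cite{TY} is used for Theorem \ref{main}\,(a) only. The proofs of Theorem \ref{hereditary} and Corollary \ref{fields} use no tables. In particular they give a proof of the cyclic case without tables, as asked for in \cite[Rem.~4.2]{CT}.

We shall use the birational classification of surfaces in the following form. It is due to Enriques, Manin and Iskovskikh; see \cite{Isk79}, \cite[Thm.~2.6 and \S4]{Isk96} and \cite[Thm.~2.1]{VA}. We write $\omega$ for the canonical class.

\begin{theo}\label{classif}
{\rm(1)} A minimal $k$-surface is a del Pezzo surface of Picard rank one or a relatively minimal conic bundle over a smooth conic. Over $\ovk$, a conic bundle has $8-\omega^2$ singular fibres, each a union of two exceptional curves.

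{\rm(2)} A minimal $k$-surface with $\omega^2\geq5$ is a form of $\PP^2$, a form of a Hirzebruch surface, or a del Pezzo surface of degree $5$ or $6$. It is $k$-rational if it has a $k$-point. In degree $5$ it always has one.

{\rm(3)} A relatively minimal conic bundle with at least four singular geometric fibres is not $k$-rational.
\end{theo}

Statement (3) is usually given for perfect fields. The general case follows by passing to the perfect closure.

\section{Conic bundles}\label{conics}

Let $\tO\to\Omega$ be a double $G$-set. If a subset $I\subset\Omega$ is stable under a subgroup $H$, we say that $H$ is \emph{even over $I$} when it acts on the preimage of $I$ by even permutations.

\begin{lem}\label{sets}
{\rm(a)} A subgroup $H$ is even over every $H$-stable subset of $\Omega\setminus\Omega(H)$.

{\rm(b)} If $S$ is a Sylow $2$-subgroup of $G$, then $\Omega(G)=G\cdot\Omega(S)$. If $S$ is normal, then $\Omega(G)=\Omega(S)$, and so $G$ has property $(*)$.
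\end{lem}

\begin{proof}
The preimage of an $H$-orbit outside $\Omega(H)$ consists of two copies of that orbit, which gives (a). If $g\in G$ exchanges the two preimages of a point, so do its odd powers. One of these has $2$-power order, so it lies in a conjugate of $S$. Since $\Omega(hSh^{-1})=h\,\Omega(S)$, we obtain (b).
\end{proof}

\begin{rema}\label{finite}
By (a), in testing property $(*)$ one may assume that $\Omega=\Omega(G)$. By (b), if $|\Omega(S)|\leq3$ then $\Omega$ has at most three orbits. So only finitely many double $G$-sets have to be examined.
\end{rema}

Let $Y\to\PP^1$ be a conic bundle over $\ovk$, let $M=\Pic Y$, and let $f\in M$ be the class of a fibre. Let $\Omega$ be the set of singular fibres and $\tO\subset M$ the set of classes of their components. Let $G$ be a finite group which acts on the lattice $M$ by isometries, fixes $\omega$ and $f$, and preserves $\tO$. We do not assume that the action comes from a $k$-form of $Y$. Then $\tO\to\Omega$ is a double $G$-set.

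Denote the components of the fibre $i\in\Omega$ by $l_i$ and $l'_i=f-l_i$. The classes $\omega$, $f$ and $l_i-l'_i$ form a basis of $M\otimes\Q$. Hence, for every subgroup $H\subset G$,
\begin{equation}\label{rank}
\rk M^H=2+\text{(number of $H$-orbits in $\Omega\setminus\Omega(H)$)}.
\end{equation}
For a conic bundle over $k$ with its Galois action, relative minimality means that $\Omega(G)=\Omega$.

The next lemma is part of the classical computation of $H^1(H,M)$ (see \cite[\S2]{CTS81} and \cite[\S2]{CT}). We give a direct proof.

\begin{lem}\label{parity}
{\rm(a)} The double $G$-set $\tO\to\Omega$ is even.

{\rm(b)} Let $H\subset G$ be a subgroup with $H^1(H,M)=0$. If $I\subset\Omega(H)$ is nonempty and $H$-stable, and $H$ is even over $I$, then $I=\Omega(H)$.
\end{lem}

\begin{proof}
For $I\subset\Omega$ put $v_I=\sum_{i\in I}l_i$. Suppose that $g$ preserves $I$ and sends exactly $j$ of the classes $l_i$, $i\in I$, to primed classes. Then $g$ has signature $(-1)^j$ over $I$, and $gv_I\equiv v_I+jf \pmod{2M}$. The fibration has a section, so $f\notin2M$. Thus $g$ is even over $I$ if and only if it fixes $v_I$ modulo $2M$.

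Contracting the $l_i$ gives a Hirzebruch surface, so $v_\Omega$ is congruent to $\omega$ or to $\omega+f$ modulo $2M$. This proves (a).

In (b), the map $M^H\to(M/2M)^H$ is onto, so there is $D\in M^H$ congruent to $v_I$ modulo $2M$. For $i\in\Omega(H)$ we have $D\cdot l_i=D\cdot l'_i=\frac12D\cdot f$, which does not depend on $i$. But $D\cdot l_i$ is odd for $i\in I$ and even for $i\notin I$. Hence $I=\Omega(H)$.
\end{proof}

\begin{prop}\label{three}
Suppose that $H^1(H,M)=0$ for all subgroups $H\subset G$. Then $|\Omega(T)|\leq3$ for every $2$-subgroup $T\subset G$. If $G$ has property $(*)$, then $|\Omega(G)|\leq3$.
\end{prop}

\begin{proof}
The second assertion follows from the first and Lemma \ref{parity}\,(a). For the first, suppose that $T$ is a $2$-subgroup with $|\Omega(T)|\geq4$, of minimal order.

Suppose that $T$ has an orbit $O\subset\Omega(T)$ with at least four elements. Choose a maximal subgroup $T'\subsetneq T$ containing the stabilizer of a point of $O$. It is normal in $T$, so it contains the stabilizers of all points of $O$. Then $O\subset\Omega(T')$, contrary to the choice of $T$.

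So all orbits in $\Omega(T)$ have one or two elements, and $\Omega(T)$ contains two disjoint $T$-stable subsets $I_1$ and $I_2$ with two elements each. The two points of $I_1$ have the same stabilizer in $T$. It acts on the components of each of these two fibres through a nontrivial character of order $2$. A group is not the union of two proper subgroups, so some $g_1\in T$ exchanges the components of both fibres. Choose $g_2$ in the same way for $I_2$.

Lemma \ref{parity}\,(b), applied to $\langle g_2\rangle$ and $I_2$, gives $\Omega(\langle g_2\rangle)=I_2$. By Lemma \ref{sets}\,(a), $g_2$ is even over $I_1$. So is $g_1$, which acts there as a product of two transpositions. Thus $H=\langle g_1,g_2\rangle$ is even over $I_1$, while $\Omega(H)\supset I_1\cup I_2$. This contradicts Lemma \ref{parity}\,(b).
\end{proof}

Next we show that parity is the only constraint on the Galois action. For realization results in degree $4$, see \cite[\S6]{KST}.

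\begin{lem}\label{realize}
Let $k$ be infinite, let $K/k$ be Galois with finite group $G$, and let $\tO\to\Omega$ be a nonempty even double $G$-set. There is a conic bundle $X\to\PP^1_k$, split by $K$ and with $X(k)\neq\emptyset$, whose singular fibres and their components form this double $G$-set.
\end{lem}

\begin{proof}
Let $A\subset B$ be the \'etale $k$-algebras corresponding to $\Omega$ and $\tO$. Write $B=A[T]/(T^2-\alpha)$ with $\alpha\in A^*$, or $B=A[T]/(T^2+T+\alpha)$ in characteristic $2$. We may replace $\alpha$ by $\alpha\beta^2$, resp.\ by $\alpha+\beta^2+\beta$. As $k$ is infinite, we may therefore assume that $A=k[\alpha]$. Then $P(x)=N_{A/k}(\alpha-x)$ is separable.

Choose one value of $T$ above each point of $\Omega$. By evenness, the product, resp.\ the sum, of these values lies in $k$. Hence $N_{A/k}(\alpha)$ is a square, resp.\ $\Tr_{A/k}(\alpha)$ has the form $c^2+c$ with $c\in k$.

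Consider the family of plane conics
$$y^2-xz^2=P(x)u^2,\qquad\text{resp.}\qquad y^2+yz+xz^2=P(x)u^2,$$
over $\PP^1\setminus\{0,\infty\}$, resp.\ over $\PP^1\setminus\{\infty\}$. Its total space is smooth. Its singular fibres lie over the roots of $P$, and their components form the given double $G$-set.

We claim that the generic fibre has a point over the completion of $k(x)$ at each omitted place. In characteristic different from $2$, the polynomial $P(x)$ is a square in $k((x))$. In $k((1/x))$ it is a square times a power of $-x$, and $-x$ is the norm of $\sqrt x$. In characteristic $2$, the Brauer class of the generic fibre is the symbol $[x,P(x))$. Since $[b,b)=0$ for all $b\neq0$, we have
$$[x,P(x))=\Cor_{A/k}\,[x,x+\alpha)=\Cor_{A/k}\,[\alpha,x+\alpha).$$
Principal units are norms from unramified extensions. So over $k((1/x))$ this class equals $\Cor_{A/k}\,[\alpha,x)=[\Tr_{A/k}(\alpha),x)=0$. This proves the claim.

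Over each of these completions the quadratic form is thus similar to $y^2-zu$. Approximating the change of basis and the scalar by elements of $k(x)$, we extend the family across the omitted points with fibre $\PP^1_k$. We obtain a conic bundle $X\to\PP^1_k$ with a $k$-point. The space $\Pic\ovX\otimes\Q$ is spanned by $\omega$ and $\tO$, so $X$ is split by $K$.
\end{proof}

\begin{prop}\label{counter}
Let $K/k$ be a finite Galois extension whose group $G$ does not have property $(*)$. There is a conic bundle over $\PP^1_k$, split by $K$, which satisfies {\rm(iv)} and is not $k$-rational.
\end{prop}

\begin{proof}
By Lemma \ref{sets}, the group $G$ is not cyclic, so $k$ is infinite. By the same lemma there is an even double $G$-set with $\Omega=\Omega(G)$, $|\Omega|\geq4$ and $|\Omega(S)|\leq3$. Let $X$ be the conic bundle given by Lemma \ref{realize}. It is not $k$-rational, by Theorem \ref{classif}\,(3).

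Let $Q\subset G$ be a subgroup of prime power order. Then $|\Omega(Q)|\leq3$, the set being empty if $|Q|$ is odd. Over the fixed field $K^Q$ we can contract one component in each fibre outside $\Omega(Q)$. The resulting surface has $\omega^2\geq5$ and a rational point, and so has any minimal model of it. Hence $X$ is $K^Q$-rational, and $H^1(Q,\Pic\ovX)=0$. By restriction to Sylow subgroups, $H^1(H,\Pic\ovX)=0$ for all $H\subset G$. The groups $H^1(k',\Pic\ovX)$ are of this form, since $\Pic\ovX$ is torsion-free.
\end{proof}

\section{Del Pezzo surfaces}\label{delpezzo}

In large degree, the condition on Brauer groups in (v) supplies the rational point.

\begin{prop}\label{large}
Let $X$ be a minimal $k$-surface with $\omega^2\geq5$. If $\Br(k')\to\Br(X_{k'})$ is injective for every finite separable extension $k'/k$, then $X$ is $k$-rational.
\end{prop}

\begin{proof}
The hypothesis is birationally invariant. By \eqref{HS}, it says that over each $k'$ every Galois-invariant divisor class is the class of a $k'$-divisor. By Theorem \ref{classif}\,(2) it suffices to find a $k$-point, and we may leave degree $5$ aside.

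A form of $\PP^2$ on which $\mathcal O(1)$ is defined over $k$ is $\PP^2_k$. Let $X$ be a form of a Hirzebruch surface. If the Galois action on $\Pic\ovX$ is trivial, a fibre and a section are defined over $k$, and they meet in a $k$-point. Otherwise $\ovX\simeq\PP^1\times\PP^1$, and the two rulings are conjugate over a quadratic extension. A member of one ruling is defined over this extension, and it meets its conjugate in a $k$-point.

Let $X$ be a del Pezzo surface of degree $6$. Over an extension of degree $1$ or $2$ it contracts to a form of $\PP^2$. Over an extension of degree $1$ or $3$ it contracts to a form of $\PP^1\times\PP^1$. So it is rational over both. The complement of the six lines is a torsor under a torus \cite[\S30]{Manin}. If $k$ is infinite, this torsor has points over two extensions of coprime degrees, so it is trivial. If $k$ is finite, it is trivial by Lang's theorem.
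\end{proof}

For the rest of this section, $X$ is a del Pezzo surface of degree $d\leq4$, split by a finite Galois extension with group $G$. We put $M=\Pic\ovX$ and assume that
\begin{equation}\label{hyp}
M^G=\Z\omega\qquad\text{and}\qquad H^1(H,M)=0\ \text{ for all subgroups }H\subset G .
\end{equation}

\begin{prop}\label{dp4}
If $d=4$, then $G$ does not have property $(*)$.
\end{prop}

\begin{proof}
Blow up a point of $\ovX$ lying on no line. We get a cubic surface $Y$ with $\Pic Y=M\oplus\Z e$, where $e$ is the class of the exceptional line. Let $G$ act trivially on $e$. The conics residual to this line form a conic bundle with five singular fibres, of class $f=-\omega_Y-e$. The group $G$ fixes $\omega_Y$ and $f$. It permutes the components of the singular fibres, since these are the classes $D$ with $D^2=D\cdot\omega_Y=-1$ and $D\cdot f=0$. We have $H^1(H,\Pic Y)=0$ for all $H$, and $|\Omega(G)|=5$ by \eqref{rank}. Now apply Proposition \ref{three}.
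\end{proof}

\begin{prop}\label{dp321}
If $d\leq3$, then a Sylow $2$-subgroup of $G$ is not normal.
\end{prop}

\begin{proof}
The lattice $M$ is unimodular. The sublattice $R=\omega^\perp$ is a negative definite root lattice of type $E_{9-d}$, and $G$ acts through its Weyl group \cite[Chap.~IV]{Manin}. Intersection with $-\omega$ gives an exact sequence $0\to R\to M\to\Z\to0$ in which $-\omega$ maps to $d$. By \eqref{hyp}, $H^1(H,R)$ is a quotient of $\Z/d$ for every $H\subset G$.

Suppose that the Sylow $2$-subgroup $S$ is normal. The group $G/S$ has odd order, so it is solvable \cite{FT}. Choose a chain $1=G_0\lhd G_1\lhd\dots\lhd G_n=G$ which passes through $S$ and has quotients of prime order. Since $R^G=0$, there are consecutive terms $N\lhd H$ with $R^N\neq0$ and $R^H=0$. Note that $M^H=\Z\omega$.

Put $\ell=[H:N]$. Then $R^N$ is a torsion-free $\Z[\zeta_\ell]$-module, of some rank $m\geq1$, and $H^1(H/N,R^N)\simeq(\Z/\ell)^m$. By inflation this group embeds in $H^1(H,R)$. Hence $m=1$ and $\ell$ divides $d$. This excludes $d=1$.

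\emph{Degree $2$.} Here $\ell=2$, so $H\subset S$. The root system $E_7$ has $63$ pairs $\pm r$, and the $2$-group $H$ preserves one of them. The class of $r$ in $M/2M$ is then $H$-invariant, so it lifts to $M^H=\Z\omega$. Thus $r=2u$ or $r=\omega+2u$ with $u\in M$. In the first case $4$ divides $r^2$. In the second case $r^2=2+4(u^2+u\cdot\omega)\equiv2\pmod8$, by the adjunction formula. Both contradict $r^2=-2$.

\emph{Degree $3$.} Here $\ell=3$. The $H/N$-lattice $M^N$ has rank $3$, invariants $\Z\omega$, and trivial $H^1$. Every lattice over a group of order $3$ is a direct sum of copies of $\Z$, $\Z[\zeta_3]$ and the group ring \cite[Thm.~74.3]{CR}. So $M^N$ is the group ring. It has a basis $D_1,D_2,D_3$, permuted cyclically, with $D_1+D_2+D_3=-\omega$.

Put $b=D_1\cdot D_2$. Then $D_i\cdot\omega=-1$ and $D_i^2=1-2b$. Since $(D_1-D_2)^2=2-6b$ is negative, $b\geq1$. The discriminant of the primitive sublattice $M^N$ is $(3b-1)^2$. So is that of its orthogonal complement $R_0\subset R$, which has rank $4$.

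The group $N$ fixes $R^N$ pointwise. Hence it acts through the group generated by the reflections in the roots lying in $R_0$ \cite[Thm.~1.12]{Hum}. Since $R_0^N=0$, these roots span $R_0\otimes\Q$. Hadamard's inequality, applied to four independent roots, gives $(3b-1)^2\leq16$. Therefore $b=1$.

So the $D_i$ are the classes of three coplanar lines. The class $f=D_2+D_3$ defines a conic bundle on $\ovX$ with five singular fibres, and it is fixed by $N$. By \eqref{rank}, there is exactly one $N$-orbit outside $\Omega(N)$. It is the fibre $D_2+D_3$. Hence $|\Omega(N)|=4$. But $N$ has a normal Sylow $2$-subgroup, so this contradicts Lemma \ref{sets}\,(b) and Proposition \ref{three}.
\end{proof}

For arbitrary $G$ we quote the following result. It comes from an enumeration of subgroups of the Weyl groups, so it does not depend on the field or on the existence of a rational point. We write $\fD_n$ for the dihedral group of order $2n$, and $\mathfrak F_p=\F_p\rtimes\F_p^*$.

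\begin{prop}[{Tschinkel and Yang \cite[\S\S2--4]{TY}}]\label{TY}
If $d\leq3$ and \eqref{hyp} holds, then $d=2$, and the image of $G$ in the Weyl group is isomorphic to $\fD_7$, $\mathfrak F_7$, $\fD_{15}$ or $\Z/3\rtimes\mathfrak F_5$.
\end{prop}

\section{Finite groups}\label{groups}

Property $(*)$ passes to quotients. Any double $G$-set can be made even by adding to $\Omega$ one fixed point, on whose two preimages $G$ acts through its signature on $\tO$.

\begin{lem}\label{frobenius}
A Frobenius group whose complement is cyclic of even order does not have property $(*)$. In particular, property $(*)$ fails for $\fD_n$ with $n\geq3$ odd, and for the four groups of Proposition \ref{TY}.
\end{lem}

\begin{proof}
Let $C$ be the complement and $C_0$ its subgroup of index $2$. Take $\tO=G/C_0$ and $\Omega=G/C$, so that $|\Omega(G)|=|\Omega|\geq3$. A Sylow $2$-subgroup $S\subset C$ acts freely away from the base point of $\Omega$, so $\Omega(S)$ consists of this point. By Lemma \ref{sets}\,(a) the signature is nontrivial. After adding a point we have an even double $G$-set with $|\Omega(S)|=2$ and $|\Omega(G)|\geq4$. For the last group in Proposition \ref{TY}, use its quotient $\mathfrak F_5$.
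\end{proof}

\begin{lem}\label{baer}
If a Sylow $2$-subgroup of $G$ is not normal, then some subgroup of $G$ has a quotient $\fD_\ell$ with $\ell$ an odd prime.
\end{lem}

\begin{proof}
Divide $G$ by its largest normal $2$-subgroup. The quotient has even order and no nontrivial normal $2$-subgroup. By the Baer--Suzuki theorem \cite[Thm.~3.8.2]{Gor}, it contains two conjugate involutions which do not generate a $2$-group. The dihedral group that they generate contains some $\fD_\ell$.
\end{proof}

\begin{prop}\label{symmetric}
The group $\fS_n$ has property $(*)$ if and only if $n\leq2$ or $n\geq8$.
\end{prop}

\begin{proof}
The case $n\leq2$ is covered by Lemma \ref{sets}. For $n=3,4$ there is a quotient $\fD_3$. For $n=5,6,7$, let $c$ be a $4$-cycle and take
$$\tO=\fS_n/(\langle c^2\rangle\times\fS_{n-4}),\qquad\Omega=\fS_n/(\langle c\rangle\times\fS_{n-4}).$$
Then $\Omega=\Omega(\fS_n)$ is the set of $4$-cycles, and $\Omega(S)$ is the set of $4$-cycles which occur in the cycle decomposition of an element of $S$. There are two of these. After adding a point we see that $(*)$ fails.

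Let $n\geq8$ and $G=\fS_n$, and consider an even double $G$-set with $|\Omega(S)|\leq3$. Call $g\in G$ \emph{active} if $\Omega(\langle g\rangle)\neq\emptyset$. This depends only on the conjugacy class of $g$. By Lemma \ref{sets}\,(a), $S$ is even over $\Omega(S)$. The even permutations of three pairs form the group $\fS_4$, acting on the three pairs of opposite edges of a tetrahedron. Adding fixed pairs if necessary, we get a homomorphism $\pi\colon S\to\fS_4$. An element $g\in S$ is active if and only if $\pi(g)$ is a double transposition or a $4$-cycle.

\emph{Suppose that some involution is active.} Let $A\simeq\F_2^m$ be the subgroup of $S$ generated by $m=\lfloor n/2\rfloor\geq4$ disjoint transpositions. It meets every class of involutions. So $\pi(A)$ has order $2$ or $4$ and contains an odd number of double transpositions. It follows that $A\cap\ker\pi$ is the group of translations of $A$ which preserve the set of active elements. It is therefore an $\fS_m$-stable subspace of codimension $1$ or $2$. As $m\geq4$, it is the subspace of vectors of even weight.

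Hence the transpositions are active, and two disjoint transpositions $t$ have the same two-element set $\Omega(\langle t\rangle)$. Any two transpositions are disjoint from a third, so this set $I$ does not depend on $t$. It is $G$-stable, and $G$ is even over $I$. Then $S$ is even over $\Omega(S)\setminus I$. This set has at most one element, so it is empty. By Lemma \ref{sets}\,(b), $\Omega(G)=I$.

\emph{Suppose that no involution is active.} We show that $\Omega(S)$ is empty, which implies that $\Omega(G)$ is empty. Assume the contrary. The group $S$ is a direct product of iterated wreath products, which act on blocks whose sizes are the powers of $2$ in the binary expansion of $n$. Each factor is generated by involutions, and $\pi$ sends every involution to $1$ or to a transposition. So we may assume that $\pi(S)=\langle(12),(34)\rangle$.

Two commuting involutions cannot have images $(12)$ and $(34)$, since their product would be active. Hence $\pi$ is onto on one factor $(T\times T)\rtimes\langle t\rangle$ and trivial on the others. The two copies of $T$ commute and are conjugate, so $\pi(T\times T)$ is generated by a single transposition. Choose an involution $s\in T\times1$ with $\pi(s)\neq1$. Then $st$ is active and has order $4$. If the block of this factor has size at least $8$, then $st$ is conjugate in $G$ to an element of $T\times T$. If it has size $4$, then $st$ is conjugate to an element of another factor, because $n\geq8$. In both cases $st$ is not active, a contradiction.
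\end{proof}

\begin{rema}
Simple groups fall on both sides. For $G=\mathfrak A_5$, take $\Omega=G/S$ and $\tO=G/S_0$ with $S_0\subset S$ of order $2$. Then $|\Omega(S)|=3$ and $|\Omega(G)|=15$, so $(*)$ fails. The groups $\mathrm{SL}_2(\F_{2^m})$ with $m\geq3$ have property $(*)$. Indeed $S$ is elementary abelian of order at least $8$, so the homomorphism $\pi$ defined above kills an involution, and all involutions are conjugate.
\end{rema}

\section{Dihedral extensions}\label{dihedral}

We now show that, in suitable characteristics, every dihedral extension of degree $2n$ with $n$ odd splits a surface which satisfies (iii) but not (i). The method is to remove singular fibres by a base change, as in Mestre's work on unirationality \cite{Mestre}. The base change comes from a Frobenius identity of the kind that underlies the exceptional solutions of B\"uchi's problem \cite{PV} and Ulmer's points on the Legendre curve \cite{Ulmer}.

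\begin{prop}\label{retract}
Let $n\geq3$ be odd, and let $q$ be a prime power with $q\equiv3\pmod4$ and $q\equiv\pm1\pmod n$. Let $k$ be a field containing $\F_q$, and let $K/k$ be a Galois extension with group $\fD_n$. There is a $k$-surface, split by $K$, which is retract $k$-rational and is not $k$-rational.
\end{prop}

\begin{proof}
Write $\fD_n=\langle r,s\rangle$ with $r$ of order $n$ and $s$ of order $2$. Let $E=k(\sqrt a)$ be the fixed field of $r$, and $L$ that of $s$. We write $N(y+z\sqrt a)=y^2-az^2$.

\emph{The surface.} Let $\zeta$ be a primitive $n$-th root of unity. Since $\zeta+\zeta^{-1}\in\F_q$, the group $\fD_n$ has an irreducible two-dimensional representation over $\F_q$ in which $r$ has eigenvalues $\zeta^{\pm1}$. By the normal basis theorem, it is realized on an $\F_q$-subspace $W\subset K$. The elements of $W$ are the roots of a polynomial
$$T^{q^2}-b_1T^q-b_0T\in k[T],\qquad b_0\neq0 .$$
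Choose nonzero $\xi,\eta\in W$ with $s\xi=\xi$ and $s\eta=-\eta$. Thus $\xi\in L$ and $\eta\in\sqrt a\,L$. Put
$$\theta=-\xi^{q-1},\qquad\theta'=-\eta^{q-1}.$$
Both are roots of $T^{q+1}+b_1T-b_0$. Since $(q-1)/2$ is odd, we have
\begin{equation}\label{squares}
-\theta\in L^{*2},\qquad-a\theta'\in L^{*2}.
\end{equation}
The stabilizer of $\theta$ is that of the line $\F_q\xi$. If $r^i$ preserves this line, its eigenvalue there equals its own inverse, so $r^i=1$. Hence $L=k(\theta)$. Let $P(x)=N_{L/k}(x-\theta)$, and let $X_0$ be the affine surface
$$N(w)=P(x).$$
Glue the conic bundles $y^2-az^2=P(x)u^2$ and $y^2-az^2=x_1^{n+1}P(1/x_1)u^2$ over the two standard charts of $\PP^1$. This gives a smooth projective model $X$ of $X_0$. It has $n+1$ singular geometric fibres, over the roots of $P$ and over $\infty$, and their components are defined over $K$. It is relatively minimal, since $a$ is not a square in $L$. So $X$ is split by $K$, and by Theorem \ref{classif}\,(3) it is not $k$-rational.

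\emph{A retraction.} Let $t$ and $\sigma$ be variables, and put
$$\delta=t^q+b_1,\qquad\Delta=1-a\delta\sigma^2,\qquad\varphi(t,\sigma)=\frac{t-ab_0\sigma^2}{\Delta}.$$
For $\gamma\in\{\theta,\theta'\}$ we have $b_0-\gamma\delta=-\gamma(t-\gamma)^q$, and therefore
\begin{equation}\label{frob}
\Delta\cdot(\varphi-\gamma)=(t-\gamma)\bigl(1+a\gamma\sigma^2(t-\gamma)^{q-1}\bigr).
\end{equation}
For $\gamma=\theta$, the last factor is the norm from $K$ to $L$ of $1+\sqrt a\,\sigma\,(\xi(t-\theta))^{(q-1)/2}$. Let $Q\in E[t,\sigma]$ be the norm of the same polynomial from $K$ to $E$. Taking norms from $L$ to $k$ in \eqref{frob}, we find
\begin{equation}\label{norm}
\Delta^n\,P(\varphi)=P(t)\,N(Q),\qquad Q(t,0)=1 .
\end{equation}
Let $Y\subset\A^4_k$ be the threefold with coordinates $t$, $\sigma$, $v=y+z\sqrt a$ defined by
$$N(v)=P(t)\,\Delta .$$
Its section $\sigma=0$ is $X_0$. By \eqref{norm}, the formulas
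$$x=\varphi(t,\sigma),\qquad w=v\,Q\,\Delta^{-(n+1)/2}$$
define a morphism $\rho\colon Y\setminus\{\Delta=0\}\to X_0$. It is the identity on the section $\sigma=0$.

\emph{A point on the generic fibre.} We show that the generic fibre of $t\colon Y\to\A^1$ has a $k(t)$-point. Over $k(t)$, consider the two double covers of the $x$-line given by
$$x=\varphi(t,\sigma)\qquad\text{and}\qquad x=-a\tau^2 .$$
Their branch loci $\{t,b_0/\delta\}$ and $\{0,\infty\}$ are disjoint. So their fibre product $\Gamma$ is a smooth, geometrically connected curve of genus one, and it has a divisor of degree $4$. By \eqref{squares} and \eqref{frob}, both covers have an $L(t)$-point above $x=\theta'$. As $[L:k]=n$ is odd, $\Gamma$ has a divisor of degree one. By Riemann--Roch it has a $k(t)$-point $(\sigma_0,\tau_0)$.

Let $x_0$ be the image of this point on the $x$-line. If $x_0$ were one of the four branch points, then $t$ or $\delta$ would be a constant times a square in $k(t)$. This is impossible, as both have odd degree. So $\sigma_0$ and $\tau_0$ are finite, and $\Delta(t,\sigma_0)\neq0$. Now $x_0-\theta=\xi^{q-1}-a\tau_0^2$ is a nonzero norm from $K(t)$ to $L(t)$. Hence $P(x_0)$ is a nonzero norm from $E(t)$ to $k(t)$. By \eqref{norm}, and because $n+1$ is even, so is $P(t)\Delta(t,\sigma_0)$. This gives the required point.

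\emph{End of the proof.} The projective closure of the generic fibre is the smooth quadric
$$y^2-az^2=P(t)(u^2-a\delta\sigma^2).$$
Projection from its $k(t)$-point identifies the complement of the tangent plane section at that point with $\A^2_{k(t)}$. The section $\sigma=0$ is a smooth conic, so it does not lie in this tangent plane. Spreading out, we get an open subset $V\subset Y\setminus\{\Delta=0\}$ which meets $X_0$ and is isomorphic to an open subset of $\A^3_k$. Put $U=V\cap X_0$. The identity of $U$ factors through $V\cap\rho^{-1}(U)$, so $X$ is retract $k$-rational.
\end{proof}

\section{Conclusion}\label{conclusion}

We can now assemble the proofs.

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) is Proposition \ref{counter}. For (a), by Theorem \ref{known} it is enough to show that (v) implies (i). Let $X$ be split by $K$ and satisfy (v). The Picard module of a minimal model of $X$ is a direct summand of $\Pic\ovX$, and the condition on Brauer groups is birationally invariant. So we may assume that $X$ is minimal. Condition (v) gives $H^1(H,\Pic\ovX)=0$ for all $H\subset G$.

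If $\omega^2\geq5$, then $X$ is $k$-rational by Proposition \ref{large}. Suppose that $\omega^2\leq4$. By Theorem \ref{classif}\,(1) there are three cases, and each contradicts property $(*)$. For a relatively minimal conic bundle we have $|\Omega(G)|\geq4$, against Proposition \ref{three}. A del Pezzo surface of Picard rank one and degree $4$ is excluded by Proposition \ref{dp4}. One of Picard rank one and degree at most $3$ is excluded by Proposition \ref{TY} and Lemma \ref{frobenius}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hereditary}]
Assume (a). Every subgroup of $G$ then has a normal Sylow $2$-subgroup, hence has property $(*)$ by Lemma \ref{sets}. The preceding proof gives (b), with Proposition \ref{dp321} in place of Proposition \ref{TY}. By Theorem \ref{known}, (b) implies (c).

Assume that (a) fails. By Lemma \ref{baer}, there are fields $k\subset k'\subset K'\subset K$ such that $K'/k'$ is Galois with group $\fD_\ell$, for an odd prime $\ell$. Lemma \ref{frobenius} and Proposition \ref{counter} show that (b) fails. If the characteristic $p$ of $k$ is congruent to $-1$ modulo $4|G|$, then Proposition \ref{retract} applies to $K'/k'$ with $q=p$ and $n=\ell$. So (c) fails as well.
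\end{proof}

\begin{rema}
Theorem \ref{main} gives the exact range of the implication from (iv) to (i). For the weaker implication from (ii) to (i), we have shown that property $(*)$ is sufficient, but not that it is necessary. Necessity would follow if (iv) always implied (ii). This is the conjecture stated in \cite[\S1]{TY}, which goes back to Colliot-Th\'el\`ene and Sansuc, and we do not settle it. It cannot be deduced from a general rationality statement for universal torsors: Scavia, Tschinkel and Zhang \cite{STZ} have found universal torsors over surfaces which have a rational point and are not retract rational. For $n=3$, the surfaces of Proposition \ref{retract} are stably rational by \cite{BCSS}. For $n\geq5$ we do not know whether they are, nor whether their analogues in characteristic zero are retract rational.
\end{rema}

\end{document}
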